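# Tight bounds for fair k-means coresets in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt, Schwiegelshohn and Sohler constructed coresets of size $O(\ell k\varepsilon^{-d-2}\log n)$ for fair $k$-means on $n$ points with $\ell$ colors in fixed dimension $d$. The best bound now known is $\tilde O(\ell k\varepsilon^{-2})$. We show that, for $k\ge2$, small $\varepsilon$ and $n\ge(\ell k/\varepsilon)^4$, the optimal size is
$$\ell k\,\varepsilon^{-2d/(d+3)}\,\min\{\log n,\varepsilon^{-2}\}^{3/(d+3)},$$
up to factors polylogarithmic in $\ell k/\varepsilon$. The upper bound is algorithmic and extends to streams. The lower bound allows coreset points anywhere in $\mathbb R^d$.

## 1. Introduction

The dimension $d\ge1$ is fixed, and all implicit constants may depend on it. Logarithms are binary, and $\operatorname{polylog}(x)$ stands for $A\log^A x$ with a constant $A=A(d)$. Auxiliary notation is local to each section.

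### 1.1 Definitions

A weighted point set is a finitely supported nonnegative measure $\mu$. Take centers $C=(c_1,\dots,c_k)$ and loads $t\in\mathbb R_{\ge0}^k$ summing to the mass of $\mu$. Let $\operatorname{cost}(\mu,C,t)$ be the least total squared distance of a fractional assignment that sends mass $t_i$ to $c_i$. Thus
$$\operatorname{cost}(\mu,C,t)=W\Big(\mu,\sum_i t_i\delta_{c_i}\Big)^2,$$
where $W$ is the quadratic Wasserstein distance, a metric on measures of equal mass.

For a colored set $P=(\mu_1,\dots,\mu_\ell)$ and a nonnegative $k\times\ell$ matrix $K$ whose column sums are the color masses, put
$$\operatorname{colcost}(P,C,K)=\sum_{j}\operatorname{cost}(\mu_j,C,K_{\cdot j}).$$
A *fair $\varepsilon$-coreset* is a colored weighted set with the same color masses that preserves all these costs within a factor $1\pm\varepsilon$. Its size is its number of colored points.

For integer weights and integer $K$, integrality of transportation polytopes makes this the definition of [SSS18]. Such coresets are composable and preserve the cost under every $(\alpha,\beta)$-fairness constraint [SSS18]. The case $\ell=1$ is called a *capacitated* coreset. The union of one capacitated coreset per color is a fair coreset.

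### 1.2 Previous results

| Reference | Size for fair $k$-means |
|---|---|
| Schmidt, Schwiegelshohn, Sohler [SSS18] | $O(\ell k\varepsilon^{-d-2}\log n)$ |
| Huang, Jiang, Vishnoi [HJV19] | $O(\ell k^3\varepsilon^{-d-1})$ |
| Braverman et al. [B+22] | $\ell\cdot\operatorname{poly}(k/\varepsilon)$, any dimension |
| Huang, Li, Lu, Wu [HLLW25] | $\tilde O(\ell k^2\varepsilon^{-6})$, any dimension |
| Prabhu, Schwiegelshohn, Shyam, Waingarten [PSSW26] | $\tilde O(\ell k\varepsilon^{-6})$, any dimension |
| Prabhu, Schwiegelshohn, Shyam [PSS26] | $\tilde O(\ell k\varepsilon^{-2}\min\{d,k,\varepsilon^{-2}\})$ |

In fixed dimension the state of the art is $\tilde O(\ell k\varepsilon^{-2})$. It comes from [PSS26, Theorem 1.1], which gives capacitated coresets of size $\tilde O(kq\varepsilon^{-2})$ in doubling dimension $q$. The matching lower bound quoted there assumes $q\ge5\log(1/\varepsilon)$, so it does not apply to fixed $d$. Exponents below 2 were known in low dimension for related problems, such as the unconstrained 1-median [HHHW23, AS24].

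### 1.3 New results

For $n\ge2$ and $0<\varepsilon\le1/2$, let
$$L=\min\{\log n,\varepsilon^{-2}\},\qquad \Psi=\ell k\,\varepsilon^{-2d/(d+3)}L^{3/(d+3)}.$$

**Theorem 1 (upper bound).** Suppose $\log n\le\varepsilon^{-2}$. Every $\ell$-colored multiset of at most $n$ points in $\mathbb R^d$ has a fair $\varepsilon$-coreset of size $\Psi\operatorname{polylog}(\ell k/\varepsilon)$, consisting of input points with positive integer weights. If real weights are allowed, a randomized algorithm finds a coreset of this size with probability at least $0.9$, in expected time polynomial in the input length, $k$ and $1/\varepsilon$.

**Theorem 2 (lower bound).** Let $k\ge2$, $\varepsilon\le\varepsilon_0(d)$ and $n\ge(\ell k/\varepsilon)^4$. For some $\ell$-colored multiset of at most $n$ points in $\mathbb R^d$, every fair $\varepsilon$-coreset has size $\Omega(\Psi/\log(\ell k/\varepsilon))$. This holds for arbitrary coreset locations and positive real weights, even if only integer $K$ are queried. Moreover, any summary from which all these costs can be recovered within $1\pm\varepsilon$ needs $\Omega(\Psi)$ bits in the worst case.

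When $\log n>\varepsilon^{-2}$ we have $\Psi=\ell k\varepsilon^{-2}$, and [PSS26] supplies the matching upper bound with real weights. So the optimal size is $\tilde\Theta(\Psi)$ throughout the range of Theorem 2. In particular:

- The previous bound improves by the factor $(\varepsilon^2\log n)^{3/(d+3)}$, up to polylogarithms. For $n$ polynomial in $\ell k/\varepsilon$, the optimal exponents of $1/\varepsilon$ in dimensions $1,2,3$ are $1/2$, $4/5$ and $1$.
- Dependence on $n$ is necessary for such an improvement. A bound independent of $n$ must be $\tilde\Omega(\ell k\varepsilon^{-2})$, even on the line.

**Theorem 3 (streaming).** In an insertion-only stream of at most $n$ points, with $k,\ell\le n$, a fair $\varepsilon$-coreset can be maintained with probability $1-1/n$ while storing $\ell k\,\varepsilon^{-2d/(d+3)}\operatorname{polylog}(n/\varepsilon)$ weighted points. Each compression step uses expected time and scratch memory polynomial in the stored data.

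Running times treat linear algebra as exact real arithmetic. We do not claim polynomial time for the integer-weight version.

### 1.4 Method and credits

We use Chen's rings [Ch09] and, as in [PSSW26], work with the dual of the assignment problem. A dual potential is a quadratic minus a convex function. The assignment cost controls only the mean square of the gradient of this function, not its Lipschitz constant.

The main new ingredient is Theorem 4. It shows that, on any point set, all convex functions with such a gradient bound lie close to one small linear subspace. Its proof uses Minty's parametrization of monotone maps [Mi62] and a minimax step in the spirit of [CW89]. We then delete points by partial colorings [Be81, LM12] orthogonal to this subspace. The interpolation in Section 4 resembles Peyre's comparison of $W_2$ with $\dot H^{-1}$ [Pe18].

The exponent $2d/(d+3)$ is familiar from zonoid approximation [BLM89, Ma96] and from sketching a single hinge function [LLW23]. Those problems also motivate our lower bound.

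## 2. Convex functions lie close to a small subspace

**Theorem 4.** Let $X\subset\mathbb R^d$ have $N\ge2$ points, and let $0<\eta<1$. There is a subspace $F\subseteq\mathbb R^X$ of dimension at most $\eta N+1$, computable in polynomial time, with the following property. For every convex $\phi:\mathbb R^d\to\mathbb R$ and all subgradients $g(x)\in\partial\phi(x)$,
$$\operatorname{dist}(\phi|_X,F)^2\le\eta^{-4}N^{-3/d}\operatorname{polylog}(N)\,\operatorname{diam}(X)^2\sum_{x\in X}|g(x)|^2 .$$
Here $\operatorname{dist}$ is the Euclidean distance in $\mathbb R^X$.

### 2.1 Admissible forms

Scale so that $\operatorname{diam}X=1$, and fix $x_0\in X$. A *jet* is a tuple $(\phi(x),g(x),u(x))_{x\in X}$ with entries in $\mathbb R\times\mathbb R^d\times\mathbb R$ and $\phi(x_0)=0$. Regard the coordinates as linear functionals on the space of jets, and define
$$D(y,x)=\phi(y)-\phi(x)-\langle g(x),y-x\rangle,$$
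$$B(x,y)=D(x,y)+D(y,x)=\langle g(x)-g(y),x-y\rangle .$$
Let $\mathcal K$ be the cone of jets satisfying $D(y,x)\ge0$ and $u(x)\ge\|g(x)\|_1$ for all $x,y$. It is defined by $O(N^2)$ linear inequalities.

A linear functional is *positive* if it is nonnegative on $\mathcal K$. Inequalities between functionals are always meant on $\mathcal K$.

An *admissible form* is a symmetric positive semidefinite bilinear form $[\cdot,\cdot]$ on functionals such that $[a,b]\ge0$ whenever $a,b$ are positive. Write $\|a\|=[a,a]^{1/2}$. The basic example is $[a,b]=\mathbb E\,a(\omega)b(\omega)$ for a random $\omega\in\mathcal K$. We allow more general forms to obtain an efficient algorithm. Two facts will be used.

- **(F1)** If $|a|\le b$, then $\|a\|\le\|b\|$. Indeed, $[b-a,b+a]\ge0$.
- **(F2)** If $w$ is positive, then $a\mapsto[w,a]$ is evaluation at a jet in $\mathcal K$. Indeed, it is evaluation at some jet, and that jet satisfies each defining inequality.

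### 2.2 A partition lemma

**Lemma 5.** Fix an admissible form and a set $X_0\subseteq X$ on which $\|u(x)\|\le1$. For every $m\ge2$, the set $X_0$ has a partition into at most $m$ parts such that
$$\|B(x,y)\|^2\le m^{-3/d}\operatorname{polylog}(m)$$
whenever $x,y$ lie in the same part.

For $\theta\ge0$ and $\alpha>0$, call $Q\subseteq X_0$ *$(\theta,\alpha)$-good* if some positive functional $w$ satisfies, for all $x,y,z\in Q$,
$$\langle g(x),y-z\rangle\le w+\alpha u(x),\qquad [w,B(x,y)]\le\theta. \tag{1}$$
The set $X_0$ is $(0,1)$-good, with $w=0$. Goodness is preserved when $\theta$ or $\alpha$ increases.

In a good set, $B=B(x,y)$ satisfies $0\le B\le2w+\alpha(u(x)+u(y))$. Pairing with $B$ and using Cauchy–Schwarz gives $\|B\|^2\le2\theta+2\alpha\|B\|$. Hence
$$\|B(x,y)\|^2\le4(\theta+\alpha^2). \tag{2}$$

The term $\alpha u(x)$ accounts for gradients that are large at only a few points. The next lemma shrinks $\alpha^2$ faster than $\theta$.

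**Lemma 6.** Let $Q$ be $(\theta,\alpha)$-good, and let $R\ge1$. Then $Q$ can be partitioned into $O(R^d)$ sets that are $(\theta',\alpha')$-good, where
$$\theta'=O\big(R^{-3}(\theta+R^{4d}\alpha^2)\big),\qquad \alpha'=O(R^{-2}\alpha).$$

*Proof.* Singletons are trivial, so let $|Q|\ge2$.

*Normalization.* Translate so that $0\in Q$, and let $E=\operatorname{span}Q$. By John's theorem, $E$ has an inner product whose unit ball $\mathbb B$ satisfies $d^{-1/2}\mathbb B\subseteq\operatorname{conv}(Q-Q)\subseteq\mathbb B$. Use this inner product for the rest of the proof. Represent the restriction of each linear map $\langle g(x),\cdot\rangle$ to $E$ by a vector of $E$, still called $g(x)$. The pairings in (1), $D$ and $B$ are unchanged, and (1) gives
$$|g(x)|\le\sqrt d\,(w+\alpha u(x)).$$

*Confining the gradients.* Let $V\subseteq Q$ be an $R^{-2}$-net with $|V|\le(3R^2)^d$. Put
$$\tilde w=w+\alpha\sum_{v\in V}u(v),\qquad t_x=2\sqrt d\,\big(\tilde w+\alpha u(x)/R\big).$$
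Given $x,y\in Q$, choose $v\in V$ with $|y-v|\le R^{-2}$. Since $B(x,v)\ge0$,
$$\begin{aligned}\langle g(x),y-x\rangle&\le\langle g(v),v-x\rangle+\langle g(x),y-v\rangle\\&\le\sqrt d\,\tilde w\,(|y-x|+R^{-2})+\sqrt d\,(\tilde w+\alpha u(x))R^{-2}\\&\le t_x\,(|y-x|+1/R).\end{aligned}$$
Also $|g(x)|\le Rt_x$. So every jet in $\mathcal K$ satisfies $g(x)\in t_xP_x$, where
$$P_x=\{p\in E:\ |p|\le R,\ \ \langle p,y-x\rangle\le|y-x|+1/R\ \text{ for all }y\in Q\}.$$
This convex body contains $\mathbb B$ and does not depend on the jet. Let $p_x$ be its centroid.

*An averaged gradient.* By (1), (2) and Cauchy–Schwarz, for $x,y\in Q$,
$$[\tilde w,B(x,y)]\le\theta+2\alpha|V|\sqrt{\theta+\alpha^2}\le2(\theta+|V|^2\alpha^2)=:\tilde\theta .$$
Let $T(x)$ be the $g(x)$-component of the jet that (F2) associates with $\tilde w$. On that jet, $0\le D(y,x)\le\tilde\theta$ for $x,y\in Q$. The identity
$$\langle g(x)-g(0),y-z\rangle=D(z,x)-D(y,x)+D(y,0)-D(z,0)$$
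therefore gives $|T(x)-T(0)|\le2\sqrt d\,\tilde\theta$.

*The partition.* Define
$$Z(x)=x+\frac{p_x}{R}+\frac{T(x)-T(0)}{\tilde\theta}.$$
Since $|Z(x)|\le2+2\sqrt d$, we can partition $Q$ into $O(R^d)$ parts whose images under $Z$ have diameter at most $1/R$. For $x,y$ in one part, put $\rho=|x-y|$. Then
$$\frac\rho R\ge\langle Z(x)-Z(y),x-y\rangle=\rho^2+\frac{\langle p_x,x-y\rangle}{R}+\frac{\langle p_y,y-x\rangle}{R}+\frac{[\tilde w,B(x,y)]}{\tilde\theta}. \tag{3}$$
The two inner products on the right are each at least $-(\rho+1/R)$, and the last term is nonnegative. Thus $\rho^2\le3\rho/R+2/R^2$, so $\rho\le4/R$. Substituting back into (3),
$$\langle p_x,x-y\rangle\le9/R,\qquad[\tilde w,B(x,y)]\le14\tilde\theta/R^2. \tag{4}$$

A convex body $P$ of dimension at most $d$ with centroid $0$ satisfies $-P\subseteq dP$. Consequently, a nonnegative affine function on such a body is at most $d+1$ times its value at the centroid.

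The function $p\mapsto5/R+\langle p,x-y\rangle$ is nonnegative on $P_x$, and by (4) it is at most $14/R$ at $p_x$. Hence $|\langle p,x-y\rangle|\le14(d+1)/R$ for all $p\in P_x$. For $x,y,z$ in one part we conclude that
$$\langle g(x),y-z\rangle\le28(d+1)\,t_x/R=A_0\tilde w/R+A_0\alpha u(x)/R^2,$$
where $A_0=56(d+1)\sqrt d$. Take $w'=A_0\tilde w/R$ and $\alpha'=A_0\alpha/R^2$. By (4), $[w',B(x,y)]\le14A_0\tilde\theta/R^3$, as required. ∎

*Proof of Lemma 5.* Given $H\ge2$, choose scales $1=H_0<H_1<\dots<H_J=H$ with $H_1\le2$ and $H_{j+1}=H_j^{1+1/(4d)}$ for $j\ge1$. We can take $J=O(1+\log\log H)$. The ratios $R_j=H_{j+1}/H_j$ satisfy $R_j^{4d}\le16^dH_j$.

Apply Lemma 6 to all current parts, successively with $R_0,\dots,R_{J-1}$. For a large constant $A$, after $j$ steps there are at most $A^jH_j^d$ parts, each $(A^jH_j^{-3},A^{j/2}H_j^{-2})$-good. This follows by induction, because
$$R_j^{-3}\big(H_j^{-3}+R_j^{4d}H_j^{-4}\big)\le(1+16^d)H_{j+1}^{-3}.$$
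By (2), we end with at most $A^JH^d$ parts in which $\|B\|^2\le8A^JH^{-3}$. Here $A^J\le\operatorname{polylog}(H)$.

Choose $H=(m/\operatorname{polylog}(m))^{1/d}$ so that there are at most $m$ parts. If this value is below 2, then $m=O(1)$ and the trivial partition suffices, by (2). ∎

### 2.3 Proof of Theorem 4

Let $m=\lfloor\eta N/(4d+4)\rfloor$. If $m<2$, then $N=O(1/\eta)$, and we take $F$ to be the constants. This works because $|\phi(x)-\phi(x^*)|\le2|g(x)|$ when $x^*$ minimizes $|g|$ on $X$. So assume $m\ge2$.

Let $\mathcal M$ be the set of admissible forms with $\sum_x\|u(x)\|^2\le N$. It is convex and closed. It is bounded by (F1), since every coordinate at $x$ has absolute value at most $u(x)+u(x_0)$ on $\mathcal K$. Let $\mathcal P$ be the set of symmetric $X\times X$ matrices with $0\preceq\Pi\preceq I$ and $\operatorname{tr}(I-\Pi)\le\eta N/2$. Consider the bilinear payoff
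$$\operatorname{val}(\Pi,[\cdot,\cdot])=\sum_{x,y}\Pi_{xy}[\phi(x),\phi(y)].$$

Fix a form in $\mathcal M$. At most $\eta N/4$ points have $\|u(x)\|^2>4/\eta$; call them exceptional. Apply Lemma 5 to the other points, with the form scaled by $\eta/4$. Let $F_0$ consist of the functions that are affine on each part and arbitrary on the exceptional points. Then $\dim F_0\le\eta N/2$, so the orthogonal projection $\Pi$ onto $F_0^\perp$ lies in $\mathcal P$.

Pick a point $x_Q$ in each part $Q$. For any jet, $y\mapsto\phi(y)-D(y,x_Q)$ is affine, so
$$\phi^{\mathsf T}\Pi\phi\le\sum_Q\sum_{y\in Q}D(y,x_Q)^2.$$
Every positive semidefinite form is a sum of forms $a(\omega)b(\omega)$ over jets $\omega$. Using this, then $0\le D\le B$ and (F1), we get
$$\operatorname{val}\le\sum_Q\sum_{y\in Q}\|D(y,x_Q)\|^2\le\sum_Q\sum_{y\in Q}\|B(y,x_Q)\|^2\le N\delta,$$
where $\delta=\eta^{-4}N^{-3/d}\operatorname{polylog}(N)$.

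By the minimax theorem, a single $\Pi\in\mathcal P$ has $\operatorname{val}\le N\delta$ for every form in $\mathcal M$. Apply this to rescaled rank-one forms of jets in $\mathcal K$. Every such jet then satisfies
$$\phi^{\mathsf T}\Pi\phi\le\delta\sum_xu(x)^2.$$

Let $F$ be spanned by the constants and the eigenvectors of $\Pi$ with eigenvalue below $1/2$. The trace bound gives $\dim F\le\eta N+1$, and $\operatorname{dist}(\phi,F)^2\le2\phi^{\mathsf T}\Pi\phi$. A convex function yields a jet in $\mathcal K$ after subtracting $\phi(x_0)$ and setting $u(x)=\|g(x)\|_1\le\sqrt d\,|g(x)|$. This proves the inequality.

It remains to compute $\Pi$. By Farkas' lemma, positivity of a form need only be checked on pairs of defining inequalities of $\mathcal K$. So $\mathcal M$ and $\mathcal P$ have semidefinite descriptions of polynomial size. Both are bounded and contain balls of radius $2^{-\mathrm{poly}}$ in the input length. For $\mathcal M$, perturb and rescale the rank-one form of an interior jet of $\mathcal K$, such as the jet of $|x-x_0|^2$ with large $u$. The ellipsoid method [GLS88] therefore minimizes $\Pi\mapsto\max_{\mathcal M}\operatorname{val}$ to additive error $N\delta$ in polynomial time, which suffices. ∎

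## 3. Partial coloring

Part (a) below uses a walk in the style of Lovett and Meka [LM12]. Part (b) uses Beck's pigeonhole method [Be81].

**Lemma 7.** Let $m$ be sufficiently large, $\gamma=m^{-4}$ and $1\le D\le m^8$. Let $F\subseteq\mathbb R^m$ be a subspace with $\dim F\le m/(100\log m)$. Let $\mathcal V$ be a union of at most $e^D$ subspaces of dimension at most $D$. Then there is $\chi\in F^\perp\cap[-1,1]^m$, with at least $m/8$ coordinates at most $-1+\gamma$, such that
$$|\langle\chi,v\rangle|\le20\sqrt D\,\operatorname{dist}(v,F)\qquad\text{for all }v\in\mathcal V. \tag{5}$$
Moreover:

(a) Given only $F$, such a vector can be found in expected polynomial time, with failure probability at most $e^{-D}$.

(b) There is such a vector with every coordinate within $\gamma$ of $\{-1,0,1\}$.

*Proof.* Project each subspace of $\mathcal V$ onto $F^\perp$ and take a $1/2$-net of its unit sphere. The union $\mathcal T$ of these nets has at most $e^D5^D\le e^{3D}$ elements. For $\chi\in F^\perp$, inequality (5) follows once $|\langle\chi,\tau\rangle|\le10\sqrt D$ for all $\tau\in\mathcal T$.

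(a) Start at $\chi=0$. Call a coordinate frozen once its absolute value is at least $1-\gamma$. While fewer than $m/4$ coordinates are frozen, the vectors of $F^\perp$ that vanish on them form a space of dimension at least $m/2$. Choose a uniformly random member $e$ of an orthonormal basis of this space, and add $\pm\gamma e$ with a random sign.

The walk stays in the cube, and each step increases $|\chi|^2$ by $\gamma^2$ in expectation. So it finishes within $2m/\gamma^2$ steps with probability at least $1/2$. If it does not, restart.

For a unit vector $\tau$, each step multiplies the conditional expectation of $\exp(\sqrt D\langle\chi,\tau\rangle)$ by at most $1+2D\gamma^2/m$. This uses $\cosh z\le1+z^2$ for $|z|\le1$. The expectation at the end of a run is thus at most $e^{4D}$, and
$$\Pr\big[|\langle\chi,\tau\rangle|>10\sqrt D\big]\le2e^{-6D}.$$
A union bound, conditioned on the run finishing, gives failure probability at most $4e^{-3D}\le e^{-D}$. Finally, negate $\chi$ if most frozen coordinates are positive.

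(b) By Hoeffding's inequality, at least half of all $\xi\in\{\pm1\}^m$ satisfy $|\langle\xi,\tau\rangle|\le4\sqrt D$ for every $\tau\in\mathcal T$. Their projections onto $F$ lie in a ball of radius $\sqrt m$. This ball is covered by at most $m^{5\dim F}\le2^{m/20}$ sets of diameter $\gamma$. One of these sets receives at least $2^{0.95m-1}$ such sign vectors.

A Hamming ball of radius $m/4$ has at most $2^{0.82m}$ elements. So two of these vectors, $\xi$ and $\xi'$, differ in at least $m/4$ coordinates. Order them so that $\chi^0=(\xi-\xi')/2$ has at least $m/8$ coordinates equal to $-1$. The projection of $\chi^0$ onto $F$ has norm at most $\gamma/2$. Let $\chi$ be its projection onto $F^\perp$, divided by $1+\gamma/2$. Then $\chi$ lies in the cube, $\|\chi-\chi^0\|_\infty\le\gamma$, and $|\langle\chi,\tau\rangle|\le4\sqrt D$ on $\mathcal T$. ∎

## 4. The upper bound

### 4.1 Rings

Consider one color, a measure $\mu$ of mass at most $n$. Compute an $O(1)$-approximate unconstrained $k$-means solution $\mathcal A$ in polynomial time [K+04], and let $\Delta$ be its cost. Let $a_x\in\mathcal A$ be a center nearest to $x$. We assume
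$$|x-a_x|^2\le2\Delta\qquad\text{for all }x\in\operatorname{supp}\mu. \tag{6}$$
This is automatic when all weights are at least 1. If $\Delta=0$, then $\mu$ has at most $k$ points, so assume $\Delta>0$.

Let $r_x$ be the least number of the form $2^i\sqrt{\Delta/n}$, with $i\ge0$ an integer, that is at least $|x-a_x|$. A *ring* is the set of support points with a given pair $(a_x,r_x)$. By (6) there are $O(M)$ rings, where $M=k\log n$. Also $\Lambda:=\int r_x^2\,d\mu\le5\Delta$.

Call a measure $\nu$ on $\operatorname{supp}\mu$ *balanced* if it gives every ring the same mass as $\mu$. Then $\int r_x^2\,d\nu=\Lambda$ and $W(\nu,\mu)^2\le4\Lambda$. For a query $(C,t)$, write $\operatorname{cost}(\nu)=\operatorname{cost}(\nu,C,t)$. Since $\operatorname{cost}(\mu)$ is at least the unconstrained optimum,
$$\Lambda=O(\operatorname{cost}(\mu)),\qquad\operatorname{cost}(\nu)=O(\operatorname{cost}(\mu))\quad\text{for balanced }\nu. \tag{7}$$
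By the triangle inequality, balanced measures also satisfy
$$W(\nu,\nu')^2=O(\zeta^2\Lambda)\ \Longrightarrow\ |\operatorname{cost}(\nu)-\operatorname{cost}(\nu')|=O(\zeta)\operatorname{cost}(\mu). \tag{8}$$

### 4.2 One round

**Lemma 8.** Let $\nu$ be balanced with $N\ge2$ support points. Suppose $N\ge A_1M\log^2N$, for a large constant $A_1$. There is a balanced $\nu''$ with at most $63N/64$ support points such that, for all queries,
$$|\operatorname{cost}(\nu'')-\operatorname{cost}(\nu)|\le\delta_N\operatorname{cost}(\mu),\qquad\delta_N=\Big(\frac kN\Big)^{1/2}\Big(\frac MN\Big)^{3/(2d)}\operatorname{polylog}(N).$$
If $\nu$ has integer weights, $\nu''$ can be chosen with integer weights. With real weights, it can be found in expected polynomial time with failure probability at most $N^{-2k}$.

*Proof.* Note that $\delta_N\ge N^{-2}$. Let $w_x$ be the weights of $\nu$.

*Step 1: classes.* Call $x$ tiny if $w_xr_x^2\le\Lambda N^{-5}$. If at least $N/4$ points are tiny, merge the tiny points of each ring into one of them. This removes at least $N/4-O(M)\ge N/8$ points, at squared transport cost at most $4\Lambda N^{-4}$. By (8) we are done.

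Otherwise, at least $N/4$ points satisfy $\Lambda N^{-5}<w_xr_x^2\le2\Lambda/N$. Split them into at most $M'=\Theta(M\log N)$ classes, each inside one ring and with weights within a factor 2 of each other. Keep the classes with at least $N/(8M')$ points. Their union $Y$ has $m\ge N/8$ points. Only weights in $Y$ will change.

*Step 2: the subspace.* For each kept class $X$, with ring center $a$, let $F_X$ be given by Theorem 4 with $\eta=1/(200\log N)$. Let $F\subseteq\mathbb R^Y$ be the direct sum over the classes of
$$\big\{(w_xh(x))_{x\in X}:\ h\in F_X+\operatorname{span}\{1,|x-a|^2\}\big\}.$$
For large $A_1$ we have $\dim F\le\eta m+3M'\le m/(100\log m)$.

Linear programming duality gives
$$\operatorname{cost}(\nu,C,t)=\max_{\beta\in\mathbb R^k}\Big(\int f_{C,\beta}\,d\nu-\langle t,\beta\rangle\Big),\qquad f_{C,\beta}(x)=\min_i\big(|x-c_i|^2+\beta_i\big). \tag{9}$$
For $f=f_{C,\beta}$, put $v_f=(w_xf(x))_{x\in Y}$. Let $c(x)$ be any center attaining the minimum at $x$.

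On a class with ring parameters $(a,r)$ we have $f(x)=|x-a|^2-2\phi(x)$, where $\phi$ is convex and $c(x)-a\in\partial\phi(x)$. The class has diameter at most $2r$. Its largest weight satisfies $w_{\max}^2r^2\le4\Lambda w_x/N$ for each $x$ in the class. Applying Theorem 4 and summing over classes gives
$$\operatorname{dist}(v_f,F)^2\le\Big(\frac MN\Big)^{3/d}\operatorname{polylog}(N)\,\frac\Lambda N\sum_{x\in Y}w_x|c(x)-a_x|^2. \tag{10}$$

*Step 3: the coloring.* Write $f(x)=|x|^2-\max_i(2\langle c_i,x\rangle-b_i)$, with $b_i=|c_i|^2+\beta_i$. The least maximizing index at every $x\in Y$ is determined by the signs of at most $Nk^2$ linear forms in the $k(d+1)$ variables $(c_i,b_i)$. By the standard bound for hyperplane arrangements, there are at most $(2Nk^2+1)^{k(d+1)}$ sign patterns.

For a fixed pattern, $v_f$ lies in a fixed subspace of dimension at most $k(d+1)+1$. Since $k\le N$, Lemma 7 applies to all $v_f$ simultaneously with $D=\Theta(k\log N)$. We take $D\ge2k\ln N$.

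Let $\chi$ be the resulting vector, and let $\nu'$ have weights $w_x(1+\chi_x)$ on $Y$. Since $\chi\perp F$, every class keeps its mass. So $\nu'$ is balanced.

*Step 4: the cost of $\nu'$.* An optimal potential for $\nu'$ may be very steep at points whose weight has nearly vanished, and then (10) is too weak. We therefore interpolate.

Fix $(C,t)$, and put $\nu_s=(1-s)\nu+s\nu'$ and $G(s)=\operatorname{cost}(\nu_s)$. As the value of a parametric linear program, $G$ is continuous and piecewise linear on $[0,1]$. Let $s\in(0,1)$ be a point of differentiability, and let $f$ be optimal in (9) for $\nu_s$. Then
$$G'(s)=\int f\,d(\nu'-\nu)=\langle\chi,v_f\rangle.$$

By complementary slackness, an optimal assignment of $\nu_s$ sends $x$ only to centers attaining the minimum in $f(x)$. Let $c(x)$ be the nearest center that receives mass from $x$. Since $\nu_s\ge(1-s)\nu$ and $\nu_s$ is balanced, (7) gives
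$$\sum_xw_x|c(x)-a_x|^2\le\frac{2G(s)}{1-s}+2\Lambda=\frac{O(\operatorname{cost}(\mu))}{1-s}.$$
Combining this with (5), (7) and (10),
$$|G'(s)|\le O(\delta_N)\operatorname{cost}(\mu)\,(1-s)^{-1/2}.$$
Integrating over $[0,1]$ yields $|\operatorname{cost}(\nu')-\operatorname{cost}(\nu)|=O(\delta_N)\operatorname{cost}(\mu)$.

*Step 5: rounding.* For real weights, use Lemma 7(a) and replace every $\chi_x\le-1+\gamma$ by $-1$. For integer weights, use Lemma 7(b) and round every $\chi_x$ to the nearest integer. Either way, at least $m/8\ge N/64$ weights become zero.

The mass of a class changes by at most a $\gamma$ fraction. This is less than its smallest original weight $w_{\min}$, since $2\gamma m<1$. Restore the class mass by adjusting one surviving point. In case (a) the adjustment is nonnegative. In case (b) it is an integer, and every surviving weight is at least $w_{\min}$.

The result $\nu''$ is therefore nonnegative, balanced, and integral in case (b). It satisfies $W(\nu',\nu'')^2=O(\gamma\Lambda)=O(\Lambda N^{-4})$. By (8), rounding adds relative error $O(N^{-2})$. Constant factors are absorbed into $\delta_N$. ∎

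### 4.3 Proofs of Theorems 1 and 3

For a large constant $A_2$, put
$$N_0=k\Big(\log n+\varepsilon^{-2d/(d+3)}(\log n)^{3/(d+3)}\Big)\log^{A_2}\!\Big(\frac{4k\log n}{\varepsilon}\Big).$$
Starting from $\mu$, apply Lemma 8 while the support has more than $N_0$ points. Its hypothesis holds throughout. The support sizes decrease geometrically, and
$$\delta_N=(k/N)^{(d+3)/(2d)}(\log n)^{3/(2d)}\operatorname{polylog}(N).$$
So the relative errors sum to $O(\delta_{N_0})\le\varepsilon$. The failure probabilities sum to at most $2^{-k}$.

Thus every $\mu$ satisfying (6) has a capacitated $\varepsilon$-coreset of size at most $N_0$, with no restriction on $n$. A coreset for more centers is also one for fewer centers, by using zero loads. Running with $k+\lceil\log(1/p)\rceil$ centers therefore lowers the failure probability to $p$.

*Proof of Theorem 1.* Treat each color separately, with $p=1/(10\ell)$. When $\log n\le\varepsilon^{-2}$, the first summand in $N_0$ is at most the second, and the last factor is $\operatorname{polylog}(\ell k/\varepsilon)$. ∎

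*Proof of Theorem 3.* Capacitated coresets compose, because
$$\operatorname{cost}(\mu_1+\mu_2,C,t)=\min_{t_1+t_2=t}\big(\operatorname{cost}(\mu_1,C,t_1)+\operatorname{cost}(\mu_2,C,t_2)\big),$$
where the minimum is over feasible loads. For each color, use merge-and-reduce [HM04] with accuracy $\varepsilon/(4\log n)$ and $p=n^{-2}$. There are at most $n$ reductions in total, each point passes through at most $\log n$ of them, and $O(\log n)$ sets are stored per color.

It remains to check (6). The input $\mu$ of a reduction is a $1/2$-coreset of a multiset $P'$ and is supported on $P'$. Minimizing over loads shows that it preserves unconstrained costs. So $|x-a_x|^2$ is at most the cost of $\mathcal A$ on $P'$, which is at most $2\Delta$. ∎

## 5. The lower bound

We store random bits in grids at geometrically increasing scales. A load constraint can force one scale to be served from far away, which magnifies its share of the cost.

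Let $J\ge1$ and $q\ge q_0(d)$ be integers, to be chosen later. Put
$$k'=\lfloor k/2\rfloor,\quad m=k'\ell J,\quad s=2d+1,\quad\lambda=4d,\quad G=\{q+1,\dots,2q\}^d.$$
We assume $q_0\ge2s$.

### 5.1 A small-ball estimate

Define
$$\kappa(t)=\sum_{r=0}^s(-1)^r\binom sr(t-r)_+ .$$
This function is continuous, nonzero and supported on $[0,s]$. It is the $(s-2)$-th finite difference of a hat function. It is therefore orthogonal to all polynomials of degree at most $s-3$, and $s-3\ge d-1$.

Let $u=(1,u_2,\dots,u_d)$, where the $u_i$ are independent with a fixed smooth density $\psi$ supported in $[0,1]$. Independently, let $b$ be uniform on $I=[q/2,2dq]$. Note that $q<\langle u,z\rangle\le2dq$ for $z\in G$. For $\zeta\in\mathbb R^G$, define
$$T\zeta(u,b)=\sum_{z\in G}\zeta_z\,\kappa(\langle u,z\rangle-b).$$
For $\zeta=(\zeta^1,\dots,\zeta^m)\in(\mathbb R^G)^m$, define the seminorm $\mathcal N(\zeta)=\sum_{i=1}^m\mathbb E_{u,b}|T\zeta^i|$.

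**Lemma 9.** There is a constant $c_0>0$ such that, for every fixed $\xi^0$ and uniformly random $\xi\in(\{0,1\}^G)^m$,
$$\Pr\big[\mathcal N(\xi-\xi^0)\le c_0mq^{(d-1)/2}\big]\le2^{-\Omega(mq^d)}.$$

*Proof. The Lipschitz constant.* For $z,z'\in G$ and $y=z'-z$,
$$\mathbb E\big[\kappa(\langle u,z\rangle-b)\,\kappa(\langle u,z'\rangle-b)\big]=\frac1{|I|}\int_0^s\kappa(t)\,\mathbb E_u\kappa(t+\langle u,y\rangle)\,dt.$$
We claim that the inner expectation is $O((1+|y|)^{-d-1})$. Let $y^*=\max_{i\ge2}|y_i|$, with $y^*=0$ if $d=1$. If $|y_1|>dy^*+s$, the expectation is zero. Otherwise $1+|y|=O(1+y^*)$, which settles the case $y^*=0$.

If $y^*=|y_i|\ge1$, condition on all coordinates of $u$ except $u_i$. For some number $t'$, the expectation becomes
$$\frac1{|y_i|}\int_0^s\kappa(\tau)\,\psi\Big(\frac{\tau-t'}{y_i}\Big)d\tau.$$
Expand the second factor around $\tau=0$ to degree $d-1$. The polynomial integrates to zero against $\kappa$, and the remainder is $O(|y_i|^{-d})$. This proves the claim.

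The claimed bound is summable over $y\in\mathbb Z^d$. So the Gram matrix has absolute row sums $O(1/q)$, and $\mathbb E(T\zeta)^2=O(|\zeta|^2/q)$. By Cauchy–Schwarz, $\mathcal N$ is $O(\sqrt{m/q})$-Lipschitz.

*The mean.* Let $\sigma(u,b)^2=\sum_z\kappa(\langle u,z\rangle-b)^2$. Each grid line parallel to the first axis contributes $O(1)$, so $\sigma^2=O(q^{d-1})$ always. Also
$$\mathbb E\sigma^2=q^d|I|^{-1}\int\kappa^2=\Omega(q^{d-1}).$$
Hence $\mathbb E\sigma=\Omega(q^{(d-1)/2})$.

For fixed $(u,b)$, applying $T$ to one block of $\xi-\xi^0$ gives a constant plus a Rademacher sum of variance $\sigma^2/4$. By symmetry and Khintchine's inequality, its expected absolute value is $\Omega(\sigma)$. Thus $\mathbb E\,\mathcal N(\xi-\xi^0)=\Omega(mq^{(d-1)/2})$.

*Concentration.* Talagrand's inequality [Ta95] says that a convex $\rho$-Lipschitz function of independent bits deviates from its mean by $t$ or more with probability at most $O(1)\exp(-\Omega(t^2/\rho^2))$. Take $t$ to be half the mean. Then $t^2/\rho^2=\Omega(mq^d)$, and the prefactor is absorbed when $q_0$ is large. ∎

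### 5.2 Instances and queries

Put $\Sigma=mq^{d+2}\lambda^{2J}$. Place sites $a_1,\dots,a_{k'}$ on a line with spacing $A_3\sqrt\Sigma$, for a large constant $A_3$.

Index the $m$ blocks of $\xi$ by a site $i$, a color $j$ and a level $h\in\{1,\dots,J\}$. For each block and each $z\in G$, the instance $P_\xi$ contains
$$\lambda^{2(J-h)}\text{ points of color }j\text{ at }a_i+\xi^{ijh}_z\lambda^hz .$$
The number of points of a given site and color at levels $h$ or above is
$$n_h=q^d\sum_{h'=h}^J\lambda^{2(J-h')}\le2q^d\lambda^{2(J-h)}.$$
It does not depend on $\xi$.

A *test query* consists of a level $h$, a direction $u\in\{1\}\times[0,1]^{d-1}$, and integers $0\le t_{ij}\le n_h$. Put $R_h=\sqrt J\,q\lambda^h$. The center $a_i+R_hu$ receives $t_{ij}$ points of color $j$, and the center $a_i$ receives $n_1-t_{ij}$. If $k$ is odd, put the spare center at $a_1$ with load zero.

Assigning every point to a center of its own site is feasible and costs $O(\Sigma)$. All points and centers lie within $O(\sqrt\Sigma)$ of their sites. Some optimal assignment is integral, and for large $A_3$ it sends no point to another site.

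Write $P_{ij}$ for the points of site $i$ and color $j$. Let $\operatorname{top}_{ij}(t)$ be the sum of the $t$ largest values of $\langle u,x-a_i\rangle$ over $P_{ij}$. The cost of a test query is then $O(\Sigma)$ and equals
$$\sum_{i,j}\Big(\sum_{x\in P_{ij}}|x-a_i|^2+t_{ij}R_h^2|u|^2-2R_h\operatorname{top}_{ij}(t_{ij})\Big). \tag{11}$$

**Lemma 10.** If all test costs of $P_\xi$ and $P_{\xi'}$ differ by at most $E$, then
$$\mathcal N(\xi-\xi')\le2^s\,(E/\Sigma)\sqrt J\,mq^{d+1}.$$

*Proof.* Fix $h$ and $u$. Primes refer to $P_{\xi'}$. Subtracting the query with all $t_{ij}=0$ from (11) gives, for all allowed loads,
$$\Big|\sum_{i,j}\big(\operatorname{top}_{ij}-\operatorname{top}'_{ij}\big)(t_{ij})\Big|\le E/R_h.$$
For $b\ge q/2$, define
$$H_{ij}(b)=\sum_{x\in P_{ij}}\big(\langle u,x-a_i\rangle-\lambda^hb\big)_+ .$$
Points below level $h$ contribute nothing, since $2dq\lambda^{h-1}=\lambda^hq/2$. Hence
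$$H_{ij}(b)=\max_{0\le t\le n_h}\big(\operatorname{top}_{ij}(t)-t\lambda^hb\big).$$
Maximizing over all loads shows that, for any offsets $b_{ij}\ge q/2$,
$$\Big|\sum_{i,j}(H_{ij}-H'_{ij})(b_{ij})\Big|\le E/R_h. \tag{12}$$

For $b\in I$,
$$\sum_{r=0}^s(-1)^r\binom srH_{ij}(b+r)=\lambda^h\sum_{x\in P_{ij}}\kappa\big(\lambda^{-h}\langle u,x-a_i\rangle-b\big)=\lambda^{2J-h}\,T\xi^{ijh}(u,b).$$
The last equality holds because the argument of $\kappa$ is at most $0$ for points at the site or at lower levels, and exceeds $2dq\ge s$ for the other points at higher levels.

Since $s$ is odd, replacing $b+r$ by $b+s-r$ negates the left side. For each pair $(i,j)$, choose between these two sequences according to the sign of $T(\xi-\xi')^{ijh}(u,b)$. Apply (12) for $r=0,\dots,s$ and combine with coefficients $(-1)^r\binom sr$. This gives
$$\sum_{i,j}\big|T(\xi-\xi')^{ijh}(u,b)\big|\le\frac{2^sE}{R_h\lambda^{2J-h}}=\frac{2^sE}{\sqrt J\,q\lambda^{2J}}.$$
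Average over $(u,b)$ and sum over $h$. ∎

### 5.3 Encoding a coreset

**Lemma 11.** Suppose $J,q^d\le\varepsilon^{-2}$. If $P_\xi$ has a fair $\varepsilon$-coreset of size $S\le\Sigma$, then a string of $O(S\log(\ell k/\varepsilon))$ bits determines all test costs of $P_\xi$ within $O(\varepsilon\Sigma)$.

*Proof.* The query with all $t_{ij}=0$ transports the coreset to the sites at cost $O(\Sigma)$. Each site receives at least one unit of each color. For large $A_3$, each site must therefore have a coreset point of each color within a third of the spacing. Hence $S\ge k'\ell$.

Choose a vertex optimum of this transportation problem. It splits the coreset into at most $S+k'\ell\le2S$ pieces. Each piece has a color, a site $a_i$, a location $a_i+y$ and a mass $w$, and $\sum w|y|^2=O(\Sigma)$. Let $\rho=O(k\sqrt\Sigma)$ bound the distance between any site and any test center.

First consider the pieces with $|y|>\rho/\varepsilon$. For every test center $c$,
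$$\big|\,|a_i+y-c|^2-|a_i-c|^2-|y|^2\big|\le2\varepsilon|y|^2.$$
Let $\Gamma$ be the sum of $w|y|^2$ over these pieces, and move them to their sites. Every test cost drops by $\Gamma\pm O(\varepsilon\Sigma)$. Record $\Gamma$ to within $\varepsilon\Sigma$, using $O(\log(1/\varepsilon))$ bits.

Round each remaining piece as follows.

- Round $w$ down to an integer power of $1+\varepsilon^2$, or to zero if $w<\varepsilon^4/\rho^2$. Move the excess mass to the site.
- Round each coordinate of $y$ toward zero to a signed integer power of $1+\varepsilon$, or to zero if its absolute value is below $\varepsilon$.

The total mass is at most $\Sigma$. So the squared transport cost of the rounding is at most
$$2\varepsilon^2\sum w|y|^2+2S\varepsilon^2+d\varepsilon^2\Sigma=O(\varepsilon^2\Sigma).$$
By the triangle inequality, test costs change by $O(\varepsilon\Sigma)$.

The rounded pieces determine the masses left at the sites, since every site and color has total mass $n_1$. Also $\log(\Sigma\rho/\varepsilon)\le(\ell k/\varepsilon)^{O(1)}$. So each rounded piece has only $(\ell k/\varepsilon)^{O(1)}$ possible descriptions. ∎

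### 5.4 Proof of Theorem 2

Choose a small constant $c_1$, then a smaller constant $c_2$, and then $\varepsilon_0$. Set
$$J=\lfloor c_2L\rfloor,\qquad q=\Big\lfloor\big(c_1/(\varepsilon\sqrt J)\big)^{2/(d+3)}\Big\rfloor .$$
We have $J\ge1$ because $n\ge\varepsilon^{-4}$ and $\varepsilon\le\varepsilon_0$. We have $q\ge q_0$ because $\varepsilon\sqrt J\le\sqrt{c_2}$. Also $J,q^d\le\varepsilon^{-2}$ and $\lambda^{2J}\le\sqrt n$. So each instance has at most $\ell k\varepsilon^{-2}\lambda^{2J}\le n$ points. Finally,
$$mq^d=\Omega\big(\ell k\,\varepsilon^{-2d/(d+3)}J^{3/(d+3)}\big)=\Omega(\Psi).$$

Suppose one string determines the test costs of both $P_\xi$ and $P_{\xi'}$ within $O(\varepsilon\Sigma)$. By Lemma 10,
$$\mathcal N(\xi-\xi')=O\big(\varepsilon\sqrt J\,mq^{d+1}\big)=O(c_1)\,mq^{(d-1)/2}\le c_0mq^{(d-1)/2}.$$
By Lemma 9, a single string serves at most a $2^{-\Omega(mq^d)}$ fraction of the instances. Some instance therefore needs $\Omega(mq^d)=\Omega(\Psi)$ bits. This proves the statement about summaries.

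Now suppose every $P_\xi$ has a coreset of size at most $S$. If $S>\Sigma$, then $S>mq^d=\Omega(\Psi)$. Otherwise Lemma 11 gives $S\log(\ell k/\varepsilon)=\Omega(\Psi)$. ∎
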